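\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ht}{\mathcal{H}_2}
\newcommand{\V}[1]{\mathcal{V}_{\le #1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tp}{\top}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Ins}{\mathrm{Ins}}
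\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\rfdx}{\mathrm{RFDX}}

\title{An apocalypse-free $\Ht$ model reduction algorithm\\ with a quasi-optimality guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best approximation, in the $\Ht$ norm, of a real stable linear system with $m$ inputs and $p$ outputs by a real stable system of order at most $r$. We propose a descent algorithm that combines straight-line steps with order reductions, following the mechanism introduced by Olikier and Absil for bounded-rank matrices. From every initial model, the error decreases linearly, at a rate that is bounded in terms of $r$ alone, until it is within a factor $O(r^2\min\{r,m,p\})$ of the global minimum. Unless that minimum is zero, the whole sequence of iterates converges to a stable model of degree exactly $r$ that satisfies the first-order optimality conditions. If a realization of the system is available, one semidefinite program provides an initial model that brings the factor arbitrarily close to $\sqrt{r+1}$. No genericity, boundedness, or gap assumption is made.
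\end{abstract}

\noindent\textbf{Key words.} Model reduction $\cdot$ Rational approximation $\cdot$ Convergence analysis $\cdot$ Quasi-optimality $\cdot$ Rank reduction $\cdot$ Hankel operator.

\smallskip
\noindent\textbf{AMS subject classifications.} 93B11, 41A20, 65K10, 90C26, 47B35.

\section{Introduction}
\label{sec:Introduction}
Let $F(z)=\sum_{j\ge0}F_jz^j$, with $F_j\in\R^{p\times m}$, belong to the Hardy space $\Ht$ of the unit disk, and let $r$ be a positive integer. The $\Ht$ model reduction problem is
\begin{equation}
\label{eq:Problem}
e_*:=\min_{G\in\V{r}}\norm{F-G},
\end{equation}
where
\begin{equation*}
\V{k}:=\{C(I-zA)^{-1}B \mid A\in\R^{k\times k}\text{ stable},\ B\in\R^{k\times m},\ C\in\R^{p\times k}\}
\end{equation*}
and \emph{stable} means of spectral radius smaller than $1$. The continuous-time problem is equivalent to \eqref{eq:Problem}; see Section~\ref{sec:Conclusion}. A triple $(A,B,C)$ is \emph{stationary} if the gradient of $\norm{F-C(I-zA)^{-1}B}^2$ vanishes at it. These are the conditions of Wilson \cite{Wilson}, which amount to Hermite interpolation of $F$ at the reflected poles of the model \cite{MeierLuenberger,GAB,VGA}.

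Two difficulties are attached to \eqref{eq:Problem}. The first is degeneracy. Poles can drift to the unit circle or cancel against zeros, and the gradient can then vanish at a model that is easily improved. For example, if $F=z^2$ and $r=1$, then $(A,B,C)=(0,0,1)$ is stationary although every nonzero pole does better. Convergence to a degenerate point at which descent is still possible is called an \emph{apocalypse} in low-rank optimization \cite{LKB}. The second difficulty is that local minimizers can be arbitrarily bad. Take $r=1$ and $F=a+b\sqrt{1-\rho^2}/(1-\rho z)$ with $a,b>0$. The least squared error with $A=\alpha$ is $\norm{F}^2-(1-\alpha^2)F(\alpha)^2$. As $\rho\to1$, this function has a local minimizer near $\rho$ whose error tends to $a$, whereas $e_*\le b$. The Hankel norm is misleading too, since that of the second term tends to infinity.

The standard method for \eqref{eq:Problem} is IRKA \cite{GAB}. It is a fixed-point iteration that can fail to converge, and for which local convergence is known for state-space symmetric systems \cite{FBG}. Trust-region and line-search variants \cite{BG,MBDG} decrease the error, but a decrease alone does not exclude degenerate limits. The closest earlier treatment of degeneracy is that of \cite{BCO,FO}, where a gradient flow is integrated on a manifold of inner functions, and the degree is lowered and raised again when the flow meets the boundary. None of these methods bounds its error in terms of $e_*$. Algebraic methods \cite{HMC,LAD} find a global minimizer by computing all stationary points, whose number grows combinatorially. Computable lower bounds on $e_*$ are given in \cite{BCQ}, without a model that matches them. To our knowledge, it has been open whether an efficient algorithm can return a model of order $r$ whose error exceeds $e_*$ by a factor depending only on $r$, and whether a descent iteration can be made to converge to a nondegenerate stationary model for all data and all starting points.

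We answer both questions with one algorithm, called $\rfdx$ (retraction-free descent with exchanges). Its design comes from the RFDR algorithm of Olikier and Absil \cite{OA} for matrices of bounded rank, which has since been adapted to cheaper directions \cite{OA2} and to Tucker tensors \cite{GPY}. RFDR moves along straight lines \cite{SU} and monitors a single singular value. When that value is small, dropping one rank costs little, and the freed rank makes a fixed fraction of the whole gradient available. The set $\V{r}$ consists of the functions whose Hankel matrix has rank at most $r$, and we show that each of these ingredients has a counterpart on it. The mechanism then gives more than stationarity, because of the following fact (Proposition~\ref{prop:Overorder}): at a nearly stationary model of order larger than $r$, the monitored value is bounded by a multiple of the \emph{global} minimum $e_*$.

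With $\varrho:=\min\{r,m,p\}$, the results are as follows.
\begin{enumerate}
\item From every initial model, the error contracts by a factor $1-2^{-11}/(r\varrho)$ per iteration until it is at most $2^{14}r(r+2)\varrho\,e_*$. If $e_*>0$, the iterates converge to a stable stationary model of degree $r$ (Theorem~\ref{thm:Main}). The function $F$ need not be rational.
\item If $F$ is given by a realization, then a semidefinite program yields an initial model, and hence a limit, with squared error at most $(1+\varepsilon)(r+1)e_*^2$ (Theorem~\ref{thm:SDP} and Corollary~\ref{coro:SDP}).
\end{enumerate}
Several components have precedents. Greedy insertion of poles is the basis of adaptive Fourier decomposition \cite{QW}. Removing and reinserting states was proposed for escaping saddle points in LQG control \cite{ZSFL}. Exchange arguments give rank guarantees in low-rank convex optimization \cite{AS}, under a restricted condition number that has no counterpart here.

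Section~\ref{sec:Notation} fixes the notation. Section~\ref{sec:Measures} introduces the measures of stationarity and degeneracy. Sections~\ref{sec:Descent} and~\ref{sec:ReductionInsertion} study the maps from which $\rfdx$ is built. The algorithm is stated in Section~\ref{sec:Algorithm} and analyzed in Section~\ref{sec:Convergence}. Section~\ref{sec:Cost} deals with its initialization and cost, and Section~\ref{sec:Conclusion} concludes.

\section{Notation}
\label{sec:Notation}
The open unit disk is $\D$, and the unit circle $\T$ carries the normalized Lebesgue measure. For a constant matrix, $|\cdot|$ is the spectral norm and $\norm{\cdot}$ the Frobenius norm. For matrix functions on $\T$ with real Fourier coefficients, $M^*$ is the pointwise conjugate transpose, $\ip{M}{N}:=\int_\T\tr N^*M$, $\norm{M}:=\ip{M}{M}^{1/2}$, and $\norm{M}_\infty:=\operatorname{ess\,sup}_\T|M|$. We write $\Ht$ and $\V{k}$ whatever the size of the matrices. The orthogonal projection onto $\Ht$ is $\Pi$. A function $V=\sum_{j\ge0}V_jz^{-j}$ with $\norm{V}<\infty$ is \emph{coanalytic}. For such a $V$ and a stable $A$, comparing coefficients gives
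\begin{equation}
\label{eq:Shift}
\Pi\big(V(I-zA)^{-1}B\big)=\Big(\sum_{j\ge0}V_jA^j\Big)(I-zA)^{-1}B.
\end{equation}
In particular, $G\mapsto\Pi(VG)$ maps $\V{k}$ into $\V{k}$.

By Kronecker's theorem, $G\in\Ht$ belongs to $\V{k}$ if and only if the block Hankel matrix $[G_{i+j}]_{i,j\ge0}$ has rank at most $k$. This rank is the \emph{degree} of $G$. Minors are weakly continuous, so $\V{k}$ is weakly closed. Hence \eqref{eq:Problem} has a solution $G_*$, which we fix.

\section{The measures of stationarity and degeneracy}
\label{sec:Measures}
In this section, we describe models by their output pairs and relate the degeneracy of a model to $e_*$ (Proposition~\ref{prop:Overorder}).

A \emph{pair of order $k$} is $\cP=(A,C)\in\R^{k\times k}\times\R^{p\times k}$ with $A$ stable and $A^\tp A+C^\tp C=I$; the order $0$ is allowed. Choose $K$ and $D$ such that $\left[\begin{smallmatrix}A&K\\C&D\end{smallmatrix}\right]$ is orthogonal, and set
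\begin{equation*}
O:=C(I-zA)^{-1},\qquad \Theta:=D+zOK.
\end{equation*}
The following facts are classical; see, e.g., \cite{FO,HOP}. The columns of $O$ are orthonormal in $\Ht$. The matrix $\Theta$ is unitary on $\T$ and contractive on $\D$. The space of $\Ht$ columns of length $p$ is the orthogonal sum of $O\R^k$ and $\Theta\Ht$. Moreover,
\begin{equation}
\label{eq:Identities}
\Pi(O^*O)=(I-zA)^{-1},\qquad O^*\Theta=z(I-zA)^{-1}K.
\end{equation}
The first identity follows from \eqref{eq:Shift}, and the second from $C^\tp\Theta=(zI-A^\tp)(I-zA)^{-1}K$.

If $(A',C')$ is a second pair, with function $O'$, then the \emph{cascade}
\begin{equation}
\label{eq:Cascade}
\left(\begin{bmatrix}A&KC'\\0&A'\end{bmatrix},\ \begin{bmatrix}C&DC'\end{bmatrix}\right)
\end{equation}
is a pair, with function $[O\;\;\Theta O']$. A stable observable $(A,C)$ with observability Gramian $M$ is similar to the pair $(M^{1/2}AM^{-1/2},CM^{-1/2})$, which we call its \emph{normalization}. By normalizing a minimal realization and padding it with \eqref{eq:Cascade}, we see that the columns of every element of $\V{k}$ lie in $O\R^k$ for some pair of order $k$.

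The \emph{model} of $\cP$ is the orthogonal projection $G=OB$ of $F$, where $B:=\int_\T O^*F$. Its \emph{residual} is $R:=\Pi(\Theta^*F)$, so that $F-G=\Theta R$, and its \emph{error} is $e(\cP):=\norm{R}\le\norm{F}$. We also set
\begin{equation*}
X:=(I-zA)^{-1}B,\qquad W:=\sum_{j\ge0}A^jBB^\tp(A^\tp)^j,\qquad Y:=\sum_{j\ge0}A^j(A^\tp)^j.
\end{equation*}

\begin{definition}
Let $k\ge1$. The \emph{stationarity measure} $s(\cP)$ is the norm of the orthogonal projection of $R$ onto $\{LX\mid L\in\R^{p\times k}\}$. The \emph{degeneracy measure} $\sigma(\cP)$ is the square root of the smallest eigenvalue of $Y^{-1}W$.
\end{definition}

Neither measure depends on the choice of $(K,D)$, and we omit the argument $\cP$ when it is clear. The number $\sigma$ is the counterpart of the $r$th singular value in \cite{OA}. It is positive if and only if $(A,B)$ is controllable, i.e., if and only if $G$ has degree $k$.

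\begin{lemma}
\label{lem:Basic}
For every matrix $L$ with $k$ columns,
\begin{equation}
\label{eq:Gain}
\norm{LX}\ge\sigma\,(\tr LYL^\tp)^{1/2},\qquad
\norm{L(I-zA)^{-1}K}_\infty\le2\sqrt{k}\,(\tr LYL^\tp)^{1/2}.
\end{equation}
Furthermore, if $\dot G$ is the derivative of $C(I-zA)^{-1}B$ in any direction $(\dot A,\dot B,\dot C)$, then
\begin{equation}
\label{eq:Gradient}
|\ip{F-G}{\dot G}|\le s\norm{\dot G}.
\end{equation}
In particular, $(A,B,C)$ is stationary if $s=0$.
\end{lemma}

\begin{proof}
The first inequality holds because $\norm{LX}^2=\tr LWL^\tp$ and $W\succeq\sigma^2Y$. For the second, we split the powers of $A$ as in \cite{BD}:
\begin{equation*}
\sum_{j\ge0}|LA^jK|\le\sum_{j\ge0}\norm{LA^{\lceil j/2\rceil}}\,\norm{A^{\lfloor j/2\rfloor}K}
\le2\Big(\sum_{j\ge0}\norm{LA^j}^2\Big)^{1/2}\Big(\sum_{j\ge0}\norm{A^jK}^2\Big)^{1/2}.
\end{equation*}
The last sum equals $k$ since $AA^\tp+KK^\tp=I$.

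We have $\dot G=\dot CX+zO\dot AX+O\dot B$. By \eqref{eq:Identities}, $\Theta^*$ and $z\Theta^*O$ are coanalytic, and $\Pi(\Theta^*O\dot B)=0$. Thus, by \eqref{eq:Shift}, $\Pi(\Theta^*\dot G)=LX$ for some $L$, and $\norm{LX}\le\norm{\dot G}$. Since $\ip{F-G}{\dot G}=\ip{R}{LX}$, \eqref{eq:Gradient} follows.
\end{proof}

\begin{proposition}
\label{prop:Overorder}
Every pair of order $k>r$ satisfies
\begin{equation}
\label{eq:Overorder}
\sigma\le2\sqrt{k}\,(s+e_*).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Shift}, the linear map $\R^k\ni x\mapsto\Pi(x^\tp O^*G_*)$ has rank at most $r$. Let $x\ne0$ belong to its kernel, and let $\psi:=x^\tp O^*\Theta=zx^\tp(I-zA)^{-1}K$. As $\Theta$ is unitary on $\T$, $\norm{x^\tp O^*}_\infty=\norm{\psi}_\infty$. From $F=OB+\Theta R$ and \eqref{eq:Identities},
\begin{equation*}
x^\tp X+\psi R=\Pi(x^\tp O^*F)=\Pi\big(x^\tp O^*(F-G_*)\big),
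\end{equation*}
and the right-hand side has norm at most $\norm{\psi}_\infty e_*$. Taking the inner product with $x^\tp X$ gives
\begin{equation*}
\norm{x^\tp X}^2\le\norm{\psi}_\infty e_*\norm{x^\tp X}+|\ip{R}{\Pi(\psi^*x^\tp X)}|.
\end{equation*}
By \eqref{eq:Shift}, $\Pi(\psi^*x^\tp X)$ has the form $LX$, and its norm is at most $\norm{\psi}_\infty\norm{x^\tp X}$. The last term is therefore at most $s\norm{\psi}_\infty\norm{x^\tp X}$. Hence $\norm{x^\tp X}\le\norm{\psi}_\infty(s+e_*)$, and \eqref{eq:Gain} with $L=x^\tp$ yields \eqref{eq:Overorder}.
\end{proof}

\section{The descent map}
\label{sec:Descent}
In this section, we analyze Algorithm~\ref{algo:Des}. It moves $(A,C)$ along a straight line, on which the order never exceeds $k$. The final normalization is only a change of basis.

\begin{algorithm}[H]
\caption{$\Des$ map}
\label{algo:Des}
\begin{algorithmic}[1]
\Input a pair $\cP=(A,C)$ of order $k\ge1$ with $e(\cP)>0$.
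\Output a pair $\Des(\cP)$ of order $k$.
\State If $\sigma=0$, return $\cP$;
\State $L\gets\big(\int_\T RX^*\big)W^{-1}$; $t\gets\sigma/(4\sigma+8\sqrt{k}\,e)$;
\State Return the normalization of $(A+tKL,\ C+tDL)$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:Des}
Algorithm~\ref{algo:Des} is well defined, and
\begin{equation}
\label{eq:Decrease}
e(\Des(\cP))^2\le e^2-\frac{\sigma}{4\sigma+8\sqrt{k}\,e}\,s^2.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\sigma>0$. The function $LX$ is the projection that defines $s$, so $\norm{LX}=s\le e$ and $\ip{R}{LX}=s^2$. Let $\psi:=zL(I-zA)^{-1}K$. By \eqref{eq:Gain}, $\norm{\psi}_\infty\le2\sqrt{k}\,s/\sigma$, hence $t\norm{\psi}_\infty\le\frac14$.

Write $(A_t,C_t):=(A+tKL,C+tDL)$. Since $\det(I-zA_t)=\det(I-zA)\det(I-t\psi(z))$ has no zero in the closed disk, $A_t$ is stable. Since $A_t^\tp A_t+C_t^\tp C_t=I+t^2L^\tp L$, no eigenvector of $A_t$ lies in the kernel of $C_t$. Thus $(A_t,C_t)$ is observable.

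Let $U:=tL(I-zA_t)^{-1}B$. The identity $(I-zA_t)^{-1}B=X+z(I-zA)^{-1}KU$ gives
\begin{equation*}
U=tLX+t\psi U,\qquad C_t(I-zA_t)^{-1}B=G+\Theta U.
\end{equation*}
It follows that $\norm{U}\le2ts$ and $\norm{t\psi U}\le4\sqrt{k}\,t^2s^2/\sigma$. Therefore,
\begin{equation*}
e(\Des(\cP))^2\le\norm{R-U}^2\le e^2-2ts^2+\frac{8\sqrt{k}\,e}{\sigma}t^2s^2+4t^2s^2=e^2-ts^2.\qedhere
\end{equation*}
\end{proof}

The decrease in \eqref{eq:Decrease} deteriorates only if $\sigma$ is small compared with $e$. The next section shows that one order can then be dropped at little cost and used elsewhere.

\section{The reduction and insertion maps}
\label{sec:ReductionInsertion}
For $H\in\V{k}$, the Hankel operator $\Gamma_H$ maps a coanalytic row $v$ to $\Pi(vH)$. Its nonzero squared singular values are the nonzero eigenvalues of the product of the two Gramians of any stable realization of $H$. We use the theorem of Adamjan, Arov, and Kre\u{\i}n in the real matrix-valued form of Glover \cite{AAK,Glover}: for every $l\ge0$, there exists $H'\in\V{l}$ such that the operator norm of $\Gamma_{H-H'}$ is the $(l+1)$th singular value of $\Gamma_H$, and $H'$ is computed from a realization of $H$ by dense linear algebra. The next lemma turns this into an $\Ht$ bound. It is a state-space relative of the $L^p$ theory of \cite{BS}.

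\begin{lemma}
\label{lem:Weighted}
Let $G=C(I-zA)^{-1}B$ with $A\in\R^{k\times k}$ stable and with controllability Gramian $W$. Let $Z\succ0$ satisfy $Z\succeq AZA^\tp$, and let $\lambda_1\ge\dots\ge\lambda_k$ be the eigenvalues of $Z^{-1}W$. For every $l<k$, one Hankel-norm approximation yields $G'\in\V{l}$ such that
\begin{equation*}
\norm{G-G'}^2\le\lambda_{l+1}\tr CZC^\tp.
\end{equation*}
\end{lemma}

\begin{proof}
After a change of basis, $Z=I$, and then $|A|\le1$. Let $N:=(I-A^\tp A)^{1/2}$, $O_N:=N(I-zA)^{-1}$, and $H:=O_NB$. The observability Gramian of $(A,N)$ is $I$. Hence there exists $H'\in\V{l}$ such that $\Gamma_{H-H'}$ has operator norm $\lambda_{l+1}^{1/2}$. The function $V:=CO_N^*$ is coanalytic, $\norm{V}^2=\tr CC^\tp$, and $\Pi(VH)=G$ by \eqref{eq:Shift}. Set $G':=\Pi(VH')\in\V{l}$. The rows of $G-G'$ are the images of the rows of $V$ under $\Gamma_{H-H'}$, which gives the bound.
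\end{proof}

Given a pair $\cP$ of order $k\ge1$, we apply Lemma~\ref{lem:Weighted} to its model with $Z=Y$ and $l=k-1$. We let $\Red(\cP)$ be a pair of order $k-1$ whose space $O\R^{k-1}$ contains the columns of $G'$. Since $Y=AYA^\tp+I$, $\tr CYC^\tp=k$, and $\lambda_k=\sigma^2$, we obtain
\begin{equation}
\label{eq:Red}
e(\Red(\cP))\le e(\cP)+\sqrt{k}\,\sigma(\cP).
\end{equation}

We turn to insertion. For $H\in\Ht$, let
\begin{equation*}
\mu(H):=\sup_{\lambda\in\D}\,(1-|\lambda|^2)^{1/2}|H(\lambda)|.
\end{equation*}
This is a norm, and $\mu(H)\le\norm{H}$. Given $\cP$ and $\lambda\in\D$, take a unit vector $u\in\mathbb{C}^p$ with $|u^*R(\lambda)|=|R(\lambda)|$, real if $\lambda$ is real. The unit-norm function $(1-|\lambda|^2)^{1/2}u/(1-\bar\lambda z)$ belongs to $O'\mathbb{C}^2$ for some pair of order $2$, and to $O'\R$ for some pair of order $1$ if $\lambda$ is real. The projection of $R$ onto that space has norm at least $(1-|\lambda|^2)^{1/2}|R(\lambda)|$. Hence the cascade \eqref{eq:Cascade} has squared error at most
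\begin{equation}
\label{eq:Insert}
e(\cP)^2-(1-|\lambda|^2)|R(\lambda)|^2.
\end{equation}
We use two choices of $\lambda$:
\begin{itemize}
\item $\Ins_2(\cP)$ adds two orders, with $\lambda\in\D$ such that $(1-|\lambda|^2)^{1/2}|R(\lambda)|\ge\frac12\mu(R)$;
\item $\Ins_1(\cP)$ adds one order, with $\lambda\in[-\frac12,\frac12]$ such that $|R(\lambda)|\ge\frac12\max_{[-1/2,1/2]}|R|$.
\end{itemize}

In \cite{OA}, a single free rank captures a fixed fraction of the gradient. The next lemma plays that role here. In the scalar case, it is a consequence of Pekarskii's inequalities \cite{Pekarskii}, up to the constant. The proof follows Dyn'kin's use of Green's formula \cite{Dynkin}.

\begin{lemma}
\label{lem:Kernel}
Every $p\times m$ function $H\in\V{r}$ satisfies $\norm{H}\le\chi\,\mu(H)$, where $\chi:=4\sqrt{2r\varrho}$.
\end{lemma}

\begin{proof}
Let $H=C(I-zA)^{-1}B$ with $A\in\R^{r\times r}$ stable, and let $q(z):=\det(I-zA)$. Then $b(z):=z^rq(1/z)/q(z)$ is a Blaschke product of degree $r$. Each entry of $H$ is $h=n/q$ with $\deg n<r$. The function $\tilde h(z):=z^{r-1}n(1/z)/q(z)$ is analytic on the closed disk, and $\bar h=z\tilde h\bar b$ on $\T$. Let $\nu$ be the area measure divided by $\pi$. Since $|b|=1$ on $\T$, Green's formula gives
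\begin{equation*}
\norm{h}^2=\frac1{2\pi\mathrm{i}}\oint_\T h\tilde h\,\bar b\,(2-|b|^2)\,\mathrm{d}z=2\int_\D h\tilde h\,(1-|b|^2)\,\overline{b'}\,\mathrm{d}\nu.
\end{equation*}
Let $\tilde H$ be the matrix of the functions $\tilde h$, so that $\norm{\tilde H}=\norm{H}$. As $H(z)$ has rank at most $\varrho$, its Frobenius norm is at most $\sqrt{\varrho}\,\mu(H)(1-|z|^2)^{-1/2}$. Summing over the entries and applying the Cauchy--Schwarz inequality, we get $\norm{H}^2\le2\sqrt{\varrho}\,\mu(H)\,I_1I_2$, where
\begin{equation*}
I_1^2:=\int_\D\norm{\tilde H(z)}^2|b'|^2(1-|z|^2)\,\mathrm{d}\nu,\qquad
I_2^2:=\int_\D\Big(\frac{1-|b|^2}{1-|z|^2}\Big)^2\mathrm{d}\nu.
\end{equation*}
Every scalar $g\in\Ht$ satisfies $\int_\D|g'|^2(1-|z|^2)\,\mathrm{d}\nu=\sum_j\frac{j}{j+1}|g_j|^2\le\norm{g}^2$. As $\tilde Hb'=(\tilde Hb)'-\tilde H'b$, it follows that $I_1\le2\norm{H}$.

Hardy's inequality in the disk states that $\int_\D w^2(1-|z|^2)^{-2}\,\mathrm{d}\nu\le\int_\D|\nabla w|^2\,\mathrm{d}\nu$ for every real smooth $w$ vanishing on $\T$. It holds because $\phi:=(1-|z|^2)^{1/2}$ satisfies $-\Delta\phi\ge(1-|z|^2)^{-2}\phi$. We apply it to $w=1-|b|^2$. Since $b$ covers $\D$ exactly $r$ times,
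\begin{equation*}
I_2^2\le4\int_\D|b|^2|b'|^2\,\mathrm{d}\nu=4r\int_\D|\zeta|^2\,\mathrm{d}\nu(\zeta)=2r.\qedhere
\end{equation*}
\end{proof}

From now on,
\begin{equation}
\label{eq:Constants}
\gamma:=\frac1{64\chi^2}=\frac{2^{-11}}{r\varrho},\qquad \Lambda:=\frac{8(r+2)}{\gamma}=2^{14}r(r+2)\varrho.
\end{equation}

\begin{proposition}
\label{prop:Ins}
\begin{enumerate}
\item If $e(\cP)\ge4\chi e_*$, then $e(\Ins_2(\cP))\le(1-2\gamma)\,e(\cP)$.
\item If $e_*>0$, there exists $d>0$ such that $e(\Ins_1(\cP))\le e(\cP)-d$ for every pair $\cP$ of order $r-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=\Pi(\Theta^*G_*)+\Pi(\Theta^*(F-G_*))$. The first term belongs to $\V{r}$ by \eqref{eq:Shift}, and the second has norm at most $e_*$. By Lemma~\ref{lem:Kernel}, $\mu(R)\ge(e-e_*)/\chi-e_*$, which is at least $e/(2\chi)$ if $e\ge4\chi e_*$. By \eqref{eq:Insert}, the squared error is then multiplied by at most $1-1/(16\chi^2)=1-4\gamma$. This proves the first statement.

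The set $\{G\in\V{r-1}\mid\norm{G}\le\norm{F}\}$ is weakly compact, and $G\mapsto\max_{[-1/2,1/2]}|F-G|$ is weakly lower semicontinuous. This function therefore attains its minimum $\kappa$ on that set. If $e_*>0$, then $F\notin\V{r-1}$, and $\kappa>0$ by the identity theorem. For a pair of order $r-1$, we have $|R(\lambda)|\ge|\Theta(\lambda)R(\lambda)|=|F(\lambda)-G(\lambda)|$. By \eqref{eq:Insert}, $\Ins_1$ decreases the squared error by at least $3\kappa^2/16$. Since errors are at most $\norm{F}$, we can take $d:=3\kappa^2/(32\norm{F})$.
\end{proof}

\section{The proposed algorithm}
\label{sec:Algorithm}
The $\rfdx$ map (Algorithm~\ref{algo:RFDXmap}) tries two exchanges before it takes a descent step. The first (Algorithm~\ref{algo:Exc}) inserts two orders, so that a real model can acquire complex conjugate poles, and then removes two orders, one at a time. The second is the mechanism of \cite{OA}: drop one order and use it again.

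\begin{algorithm}[H]
\caption{$\Exc$ map}
\label{algo:Exc}
\begin{algorithmic}[1]
\Input a pair $\cP$ of order $r$ with $e(\cP)>0$.
\Output a pair $\Exc(\cP)$ of order $r$.
\State $\cQ\gets\Ins_2(\cP)$;
\For{$k=r+2,\ r+1$}
\While{$e(\cQ)\le e(\cP)$ and $\sigma(\cQ)>\gamma e(\cP)/(2\sqrt{k})$ and $s(\cQ)>\sigma(\cQ)/(4\sqrt{k})$}
\State $\cQ\gets\Des(\cQ)$;
\EndWhile
\State $\cQ\gets\Red(\cQ)$;
\EndFor
\State Return $\cQ$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\rfdx$ map}
\label{algo:RFDXmap}
\begin{algorithmic}[1]
\Input a pair $\cP$ of order $r$ with $e(\cP)>0$.
\Output a pair of order $r$.
\State $\cQ\gets\Exc(\cP)$; if $e(\cQ)\le(1-\gamma)e(\cP)$, return $\cQ$; \label{line:Exc}
\State $\cQ\gets\Ins_1(\Red(\cP))$; if $e(\cQ)<e(\cP)-\sigma(\cP)$, return $\cQ$; \label{line:Red}
\State Return $\Des(\cP)$.
\end{algorithmic}
\end{algorithm}

The $\rfdx$ algorithm starts from any pair $\cP_0$ of order $r$ and, as long as $e(\cP_i)>0$, obtains $\cP_{i+1}$ by applying Algorithm~\ref{algo:RFDXmap} to $\cP_i$. It has no parameter to tune and does not need to know $e_*$. The errors $e_i:=e(\cP_i)$ are nonincreasing.

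\section{Convergence analysis}
\label{sec:Convergence}
This section proves Theorem~\ref{thm:Main}. We show that line~\ref{line:Exc} of Algorithm~\ref{algo:RFDXmap} enforces quasi-optimality, that line~\ref{line:Red} keeps the iterates away from degeneracy, and that the descent steps then converge.

\begin{proposition}
\label{prop:Exc}
Each while loop of Algorithm~\ref{algo:Exc} performs at most $1152k^3/\gamma^3$ steps. If $e(\cP)\ge\Lambda e_*$, then $e(\Exc(\cP))\le(1-\gamma)e(\cP)$.
\end{proposition}

\begin{proof}
Let $e:=e(\cP)$ and $\tau:=\gamma e/(2\sqrt{k})$. At each step of the loop, $e(\cQ)\le e$, $\sigma(\cQ)>\tau$, and $s(\cQ)^2>\tau^2/(16k)$. By \eqref{eq:Decrease}, the squared error decreases by at least
\begin{equation*}
\frac{\tau}{4\tau+8\sqrt{k}\,e}\cdot\frac{\tau^2}{16k}\ge\frac{\gamma}{18k}\cdot\frac{\gamma^2e^2}{64k^2},
\end{equation*}
which proves the first claim.

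Assume that $e\ge\Lambda e_*$. As $\Lambda\ge4\chi$, Proposition~\ref{prop:Ins} gives $e(\cQ)\le(1-2\gamma)e$ after the insertion. Consider a while loop entered with $e(\cQ)\le e$. It does not increase the error, so it ends with $\sigma(\cQ)\le\tau$ or $s(\cQ)\le\sigma(\cQ)/(4\sqrt{k})$. In the second case, $k>r$ and \eqref{eq:Overorder} yield $\sigma(\cQ)\le\frac12\sigma(\cQ)+2\sqrt{k}\,e_*$, i.e., $\sigma(\cQ)\le4\sqrt{k}\,e_*$. In both cases, by \eqref{eq:Red} and \eqref{eq:Constants}, the reduction that follows increases the error by at most
\begin{equation*}
\max\{\gamma e/2,\ 4ke_*\}=\gamma e/2.
\end{equation*}
Thus the second loop is also entered with $e(\cQ)\le e$, and the final error is at most $(1-2\gamma)e+\gamma e$.
\end{proof}

\begin{proposition}
\label{prop:Nondegenerate}
Assume that $e_*>0$. There exist $\sigma_0>0$ and $\rho_0<1$ such that, for all sufficiently large $i$, $\cP_{i+1}=\Des(\cP_i)$, $\sigma(\cP_i)>\sigma_0$, and the matrix $A$ of $\cP_i$ has spectral radius at most $\rho_0$.
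\end{proposition}

\begin{proof}
Since $e_i\ge e_*>0$, line~\ref{line:Exc} returns only finitely many times. Take $d$ from Proposition~\ref{prop:Ins}, and let $\sigma_0:=d/(2\sqrt{r}+2)$. By \eqref{eq:Red}, the candidate of line~\ref{line:Red} satisfies
\begin{equation*}
e(\cQ)\le e(\cP)+\sqrt{r}\,\sigma(\cP)-d.
\end{equation*}
If $\sigma(\cP)\le\sigma_0$, this is at most $e(\cP)-\sigma(\cP)-d/2$. The candidate is then accepted, and the error decreases by at least $d/2\ge\sigma_0$. If $\sigma(\cP)>\sigma_0$ and the candidate is accepted, the error decreases by more than $\sigma_0$. Hence line~\ref{line:Red} also returns only finitely many times, and the first two claims follow.

Let $\alpha$ be an eigenvalue of $A$, and let $y$ be a complex unit vector with $y^*A=\alpha y^*$. Then $y^*Wy=|y^*B|^2\,y^*Yy$, so $\sigma\le|y^*B|$. Moreover, $|y^*K|^2=1-|\alpha|^2$. By \eqref{eq:Identities}, on $\T$,
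\begin{equation*}
|y^*O^*|=|y^*O^*\Theta|=\frac{(1-|\alpha|^2)^{1/2}}{|1-\alpha z|}=:g_\alpha(z).
\end{equation*}
Therefore, $\sigma\le\int_\T g_\alpha|F|$. The functions $g_\alpha$ have unit norm in $L^2$ and tend to $0$ in $L^1$ as $|\alpha|\to1$, so they tend weakly to $0$ in $L^2$. Thus $\sigma>\sigma_0$ implies $|\alpha|\le\rho_0$ for some $\rho_0<1$ that depends only on $F$ and $\sigma_0$.
\end{proof}

\begin{theorem}
\label{thm:Main}
Let $F\in\Ht$, let $\cP_0$ be any pair of order $r$, and let $G_i$ be the model of the $i$th iterate of $\rfdx$. Then, for all $i$,
\begin{equation}
\label{eq:Rate}
\norm{F-G_i}\le\max\big\{\Lambda e_*,\ (1-\gamma)^i\norm{F-G_0}\big\},
\end{equation}
with $\gamma$ and $\Lambda$ as in \eqref{eq:Constants}. If $e_*>0$, then $\sum_is(\cP_i)^2<\infty$, the pairs $\cP_i$ converge, and $G_i$ converges in $\Ht$ to a stable model $G_\infty$ of degree exactly $r$ whose realization is stationary and which satisfies $\norm{F-G_\infty}\le\Lambda e_*$.
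\end{theorem}

\begin{proof}
The bound \eqref{eq:Rate} follows from Proposition~\ref{prop:Exc} and the monotonicity of $(e_i)$.

Assume that $e_*>0$, and consider only indices $i$ for which Proposition~\ref{prop:Nondegenerate} applies. With $s_i:=s(\cP_i)$ and $t_0:=\sigma_0/(4\sigma_0+8\sqrt{r}\norm{F})$, \eqref{eq:Decrease} gives
\begin{equation}
\label{eq:Summable}
e_i^2-e_{i+1}^2\ge t_0s_i^2.
\end{equation}
Hence $\sum_is_i^2<\infty$.

Let $\mathcal{U}$ be the open set of stable observable $(A,C)$, and let $\varphi(A,C):=\min_B\norm{F-C(I-zA)^{-1}B}^2$. We have $\varphi=\norm{F}^2-\tr J^\tp M^{-1}J$, where $M$ is the observability Gramian and $J:=\sum_j(A^\tp)^jC^\tp F_j$. Thus $\varphi$ is real analytic on $\mathcal{U}$. The iterates lie in the set of pairs with spectral radius at most $\rho_0$, which is a compact subset of $\mathcal{U}$. On that set, \eqref{eq:Gradient} gives $\norm{\nabla\varphi(\cP_i)}\le c_1s_i$ for some constant $c_1$. By \eqref{eq:Gain} and $Y\succeq I$, the matrix $L$ of Algorithm~\ref{algo:Des} satisfies $\norm{L}\le s_i/\sigma_0$. Normalization is smooth on $\mathcal{U}$ and fixes every pair, so $\norm{\cP_{i+1}-\cP_i}\le c_2s_i$ for some $c_2$ and all large $i$. By \eqref{eq:Summable},
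\begin{equation*}
\varphi(\cP_i)-\varphi(\cP_{i+1})\ge\frac{t_0}{c_1c_2}\norm{\nabla\varphi(\cP_i)}\,\norm{\cP_{i+1}-\cP_i},
\end{equation*}
and $\varphi(\cP_{i+1})=\varphi(\cP_i)$ implies $\cP_{i+1}=\cP_i$. A sequence that satisfies these two conditions for an analytic function converges as soon as it has an accumulation point \cite[Theorem~3.2]{AMA}; the proof uses only the \L{}ojasiewicz inequality near that point. Hence $\cP_i$ converges to a pair $\cP_\infty$. The model and $\sigma$ depend continuously on the pair, and so does $s$ where $\sigma>0$. Therefore, $\sigma(\cP_\infty)\ge\sigma_0$ and $s(\cP_\infty)=0$. The model $G_\infty$ of $\cP_\infty$ has degree $r$, is stationary by Lemma~\ref{lem:Basic}, and satisfies the stated bound by \eqref{eq:Rate}.
\end{proof}

If $F$ itself has degree at most $r$, then \eqref{eq:Rate} gives linear convergence to $F$, at a rate that does not depend on the location or separation of its poles.

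\section{Initialization and computational cost}
\label{sec:Cost}
When a realization of $F$ is available, the weight $Z$ in Lemma~\ref{lem:Weighted} can be optimized. Formulations of \eqref{eq:Problem} by linear matrix inequalities with a rank constraint are classical \cite{SIG}, and a factor $\sqrt{r+1}$ already appears in the scalar lower bounds of \cite{BCQ}. The following theorem gives a convex relaxation together with a model that matches it.

Let $F=C(I-zA)^{-1}B$ be a minimal stable realization of order $n>r$, in a basis where the controllability Gramian is $I$. For $r\le l<n$, let $\Sigma_l(Z)$ be the sum of the $l+1$ smallest eigenvalues of the symmetric matrix $Z$, and consider
\begin{equation}
\label{eq:SDP}
\omega:=\max\big\{\Sigma_l(Z)\ \big|\ Z\succeq AZA^\tp,\ \tr CZC^\tp\le1\big\}.
\end{equation}
This is a semidefinite program of size polynomial in $n$ \cite{Alizadeh}. Its feasible points are positive semidefinite because $A$ is stable, and they form a compact set because $(A,C)$ is observable.

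\begin{theorem}
\label{thm:SDP}
Let $\varepsilon>0$. From a solution of \eqref{eq:SDP}, one Hankel-norm approximation yields $G\in\V{l}$ such that
\begin{equation*}
\norm{F-G}^2\le(1+\varepsilon)\,\frac{l+1}{\omega}\le(1+\varepsilon)\,\frac{l+1}{l+1-r}\,e_*^2.
\end{equation*}
\end{theorem}

\begin{proof}
Let $X:=(I-zA)^{-1}B$ and $G_*=C_*(I-zA_*)^{-1}B_*$. Let $\mathcal{S}$ be the span of the rows of $(I-zA_*)^{-1}B_*$, which has dimension at most $r$. Define $Z_*\succeq0$ by $y^\tp Z_*y:=\operatorname{dist}(y^\tp X,\mathcal{S})^2$. The backward shift is a contraction that preserves $\mathcal{S}$ and maps $y^\tp X$ to $y^\tp AX$. Hence $AZ_*A^\tp\preceq Z_*$. The rows of $G_*$ lie in $\mathcal{S}$, so $\tr CZ_*C^\tp\le e_*^2$. Since $n>r$, we have $e_*>0$, and $Z_*/e_*^2$ is feasible.

As $\norm{y^\tp X}=|y|$, the matrix $I-Z_*$ is the Gram matrix of the projections of the rows of $X$ onto $\mathcal{S}$. It has rank at most $r$, so at most $r$ eigenvalues of $Z_*$ differ from $1$. Therefore, $\omega\ge\Sigma_l(Z_*)/e_*^2\ge(l+1-r)/e_*^2$.

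Let $Z_0$ solve \eqref{eq:SDP}, and let $Z:=Z_0+\varepsilon\norm{F}^{-2}I\succ0$. Since $I-AA^\tp=BB^\tp$ and $\tr CC^\tp=\norm{F}^2$, we have $Z\succeq AZA^\tp$ and $\tr CZC^\tp\le1+\varepsilon$. The $(l+1)$th smallest eigenvalue of $Z$ is at least $\omega/(l+1)$. Lemma~\ref{lem:Weighted}, with $W=I$, completes the proof.
\end{proof}

The proof shows that a feasible point whose value is within a factor $1+\varepsilon$ of $\omega$ suffices, at the price of a second factor $1+\varepsilon$. The choice $l=2r$, when $2r<n$, gives a model of order $2r$ with squared error at most $2(1+\varepsilon)e_*^2$. The choice $l=r$ and the monotonicity of $\rfdx$ give the following.

\begin{corollary}
\label{coro:SDP}
Let $\cP_0$ be a pair of order $r$ whose space $O\R^r$ contains the columns of the model of Theorem~\ref{thm:SDP} with $l=r$. Then $\rfdx$ converges to a stable stationary model $G_\infty$ of degree $r$ such that
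\begin{equation*}
\norm{F-G_\infty}\le\sqrt{(1+\varepsilon)(r+1)}\;e_*.
\end{equation*}
\end{corollary}

Table~\ref{tab:Cost} lists the operations in one iteration. The function $F$ enters a descent step only through $\int_\T O^*F$ and $\int_\T RX^*$. If the eigenvalues of $A$ are simple, these are determined by $F$ and $F'$ at those eigenvalues, which is the information used by one step of IRKA. The only global operation is the approximate maximization over $\D$ in $\Ins_2$. It corresponds to the large scale truncated SVD of \cite{OA}. The convergence proof does not rely on line~\ref{line:Exc} of Algorithm~\ref{algo:RFDXmap}. That line can therefore be omitted in Corollary~\ref{coro:SDP}, which leaves one reduction, one real insertion, and at most one descent step per iteration.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Operation & Algorithm~\ref{algo:RFDXmap} & Without line~\ref{line:Exc}\\
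\hline
descent step, order at most $r+2$ & $O(r^6\varrho^3)$ & $1$\\
Hankel-norm approximation, order at most $r+2$ & $3$ & $1$\\
maximization over $[-\frac12,\frac12]$, up to a factor $2$ & $1$ & $1$\\
maximization over $\D$, up to a factor $2$ & $1$ & $0$\\
\hline
\end{tabular}
\caption{Worst-case number of operations per iteration. No entry depends on the order or the poles of $F$.}
\label{tab:Cost}
\end{table}

\section{Conclusion}
\label{sec:Conclusion}
We end with three remarks.
\begin{enumerate}
\item The map $H\mapsto\frac{\sqrt2}{1+z}H\big(\frac{1-z}{1+z}\big)$ is an isometry from the Hardy space of the right half-plane onto $\Ht$. It sends the stable strictly proper transfer functions of degree $k$ onto the elements of $\V{k}$ of degree $k$. All the results therefore hold in continuous time.
\item The limit is proved to be stationary and quasi-optimal, but not to be a local minimizer. The analysis assumes exact arithmetic, and the constants in \eqref{eq:Constants} and Table~\ref{tab:Cost} have not been optimized.
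\item Theorem~\ref{thm:SDP} achieves a constant factor if the order is doubled. We do not know whether a factor independent of $r$ can be achieved in polynomial time at order exactly $r$.
\end{enumerate}

\end{document}
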